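\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}


\begin{document}

\title[Lipschitz geometry of infinite path spaces]{Lipschitz geometry of infinite path spaces: invariant orders and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

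\begin{abstract}
An $\R_+$-functor on a finite, strongly connected $k$-graph determines a generalized gauge action and an ultrametric on the infinite path space. Farsi, Gillaspy, Larsen and Packer recovered the Hausdorff dimension and measure of this ultrametric from the KMS states of the action. We show that its bi-Lipschitz class cannot be recovered from these data, or from any invariant whose equality is decidable. Already for $k=1$, no algorithm decides whether two such spaces are bi-Lipschitz equivalent. In other words, Lipschitz equivalence is undecidable for strongly connected, strongly separated graph-directed Cantor sets in the line with rational contraction ratios. The problem is equivalent to the halting problem, and the optimal Lipschitz constants admit no computable bound. The proof uses an obstruction to bi-Lipschitz equivalence which comes from invariant total orders on a module, and a family of modules whose orders encode tilings of the plane.
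\end{abstract}

\maketitle

\section{Introduction}

The equilibrium states of a graph $C^*$-algebra are closely tied to the fractal geometry of the infinite path space of the graph. In this paper we ask how much of that geometry can be read off from the equilibrium states, or computed from the graph in any other way.

For a finite, strongly connected $k$-graph $\Lambda$ in the sense of \cite{KP}, the KMS states of the preferred dynamics on $C^*(\Lambda)$ were determined by an Huef, Laca, Raeburn and Sims \cite{aHLRS}. Farsi, Gillaspy, Larsen and Packer \cite{FGLP} extended this analysis to the generalized gauge actions $\alpha^{y,\theta}$ defined by a functor $y:\Lambda\to\R_+$ and a number $\theta>0$. Building on work of Ionescu and Kumjian \cite{IK}, they also constructed an ultrametric $d_{y,\theta}$ on $\Lambda^\infty$. Its Hausdorff dimension is the inverse temperature $\theta$, and its Hausdorff measure is the measure $\mu_{y,\theta}$ underlying the KMS states. Hausdorff dimension is the first invariant of a metric space under bi-Lipschitz maps, so one is led to ask for a classification of the spaces $(\Lambda^\infty,d_{y,\theta})$ up to bi-Lipschitz equivalence.

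This question has a long history in fractal geometry. For $k=1$ these spaces model the strongly separated graph-directed sets of Mauldin and Williams \cite{MW}, and graphs with one vertex give the dust-like self-similar sets. The first invariants beyond dimension are due to Cooper and Pignataro \cite{CP} and to Falconer and Marsh \cite{FM}. Rao, Ruan and Wang \cite{RRW} classified the self-similar sets with two branches, Rao and Zhang \cite{RZ} those with coplanar ratios, and Xi and Xiong \cite{XX} those with commensurable ratios. Graph-directed sets with a single ratio and an integer Perron eigenvalue were classified in \cite{XX2}; for recent related work see \cite{Ch,Ga,RX}. Xi \cite{Xi} gave a necessary and sufficient condition for the equivalence of two arbitrary dust-like self-similar sets, namely the existence of a common graph-directed structure. It comes with no bound on the size of that structure. Rao, Ruan and Wang therefore asked, at the end of \cite[Section 3]{RRWs}, for an algorithm which decides Lipschitz equivalence from the contraction ratios.

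Our main result, Theorem \ref{thm:main}, shows that for graph-directed sets no such algorithm exists. \emph{Bi-Lipschitz equivalence of the path spaces of finite, strongly connected graphs with rational contraction ratios is undecidable, and is equivalent to the halting problem.} This remains true for pairs of graphs with $57$ vertices which have the same dimension $\theta$, and whose measures $\mu_{y,\theta}$ correspond under a homeomorphism. It follows that the classification of the spaces $(\Lambda^\infty,d_{y,\theta})$ is undecidable in every rank $k$, as is the existence of a bi-Lipschitz embedding (Corollary \ref{cor:variants}). Moreover, the least distortion of an equivalence has no computable bound (Corollary \ref{cor:distortion}). Our construction needs more than one vertex, and we do not settle the original one-vertex form of the question of \cite{RRWs}; see Remark \ref{rmk:one-vertex}.

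The proof has three steps. Suppose that one tries to match two rooted trees, and that each vertex produces the same small discrepancy $\delta$ between them. The discrepancy can be handed on to the descendants, but a bi-Lipschitz map can only carry a bounded amount of it. This leads to the equation $\eps_\alpha+\delta=\sum_p p\,\eps_{\alpha p}$ on a tree, to be solved with finitely many values in a module. Theorem \ref{thm:order} shows that a solution exists precisely when no invariant total preorder on the module makes $\delta$ strictly positive. In the second step (Proposition \ref{prop:module}) we construct modules which have such a preorder exactly when a given set of Wang tiles can tile the plane. The last step, in Sections \ref{sec:graphs} and \ref{sec:undecidable}, realizes each of these modules by a pair of weighted graphs for which the preorder is the only obstruction to equivalence.

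Several ingredients come from earlier work. The rigidity argument of Proposition \ref{prop:rigid} is that of \cite{CP,FM}, in the form given by Xi and Ruan (see \cite[Section 2]{RRWs}), and Lemma \ref{lem:pairing} is the graph-directed method of Rao, Ruan and Xi \cite{RRX}. Building bi-Lipschitz maps from bounded flows is an idea of Whyte \cite{Wh}, based on \cite{BW}. The use of total orders as obstructions to boundedness parallels the perfect half-spaces of \cite{JLS,CJLS}, which concern games with finitely many counters. Undecidability results for other properties of fractals, such as intersection and nonempty interior for affine systems, appear in \cite{Du,JK}.

\section{Preliminaries on weighted graphs and periodic formulas}\label{sec:prelim}

We follow the path conventions of \cite{KP}. Thus a path in a directed graph $G$ is a word $e_1\cdots e_n$ with $s(e_i)=r(e_{i+1})$. Since we always read paths from left to right, we will say that an edge or path $\lambda$ \emph{leads from} $r(\lambda)$ \emph{to} $s(\lambda)$. We write $G^n$ for the set of paths of length $n$, $G^\infty$ for the infinite path space, and $Z(\lambda)$ for the cylinder set of $\lambda$. If $A\subseteq Z(s(\lambda))$, then $\lambda A=\{\lambda x: x\in A\}$. The notation $X\simeq X'$ means that two metric spaces are bi-Lipschitz equivalent, and $\asymp$ denotes equality up to a bounded factor.

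\begin{defn}
A \emph{weighted graph} $(G,y)$ is a finite, strongly connected directed graph $G$ with more edges than vertices, together with a function $y:G^1\to(0,\infty)$, extended additively to paths. It is \emph{rational} if all the ratios $e^{-y(e)}$ are rational. We give $G^\infty$ the ultrametric
\[ d_y(x,x')=e^{-y(x\wedge x')}\qquad(x\neq x'),\]
where $x\wedge x'$ is the longest common initial segment, and $d_y(x,x')=1$ if $r(x)\ne r(x')$.
\end{defn}

The space $G^\infty$ is a Cantor set, and $\diam Z(\lambda)\asymp e^{-y(\lambda)}$. There is a unique $\theta>0$ for which the matrix $B(y,\theta)_{v,w}=\sum_{e\in vG^1w}e^{-\theta y(e)}$ has spectral radius $1$. If $\xi$ is its positive eigenvector of $\ell^1$-norm $1$, then
\[ \mu_{y,\theta}(Z(\lambda))=e^{-\theta y(\lambda)}\xi_{s(\lambda)}\]
defines the measure of the KMS$_\theta$ state of $\alpha^{y,\theta}$ \cite[Sections 3 and 4]{FGLP}. Since $\mu_{y,\theta}(Z(\lambda))\asymp(\diam Z(\lambda))^\theta$, the Hausdorff dimension of $G^\infty$ is $\theta$.

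\begin{rmk}\label{rmk:models}
\begin{enumerate}
\item The ultrametric of \cite[Section 6]{FGLP} is $d_{y,\theta}(x,x')=\mu_{y,\theta}(Z(x\wedge x'))^{1/\theta}$, so $d_{y,\theta}\asymp d_y$. The same metric space arises from a strongly connected $k$-graph for every $k$: take the product of the path category of $G$ with $\N^{k-1}$, and let $y$ vanish on the new edges.
\item Multiplying $y$ by a positive integer raises $d_y$ to a power, and doing this to two weighted graphs simultaneously does not affect their equivalence. We may therefore assume that $\sum_{e\in vG^1}e^{-y(e)}<1$ for every $v$. There are then affine maps $\phi_e:[0,1]\to[0,1]$ of slope $e^{-y(e)}$ whose images are disjoint for $e\in vG^1$, with rational coefficients if $(G,y)$ is rational. The graph-directed sets $E_v=\bigsqcup_{e\in vG^1}\phi_e(E_{s(e)})$ satisfy $E_v\simeq Z(v)$, by the coding map.
\end{enumerate}
\end{rmk}

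The next lemma goes back to \cite{CP} in the self-similar case.

\begin{lemma}\label{lem:clopen}
Every nonempty clopen subset of $G^\infty$ is bi-Lipschitz equivalent to $G^\infty$.
\end{lemma}

\begin{proof}
Let $v,w$ be vertices. Choose paths $\lambda$ from $v$ to $v$ and $\nu$ from $v$ to $w$ with $Z(\lambda)\cap Z(\nu)=\emptyset$, and put $A=Z(v)\setminus(Z(\lambda)\cup Z(\nu))$. Then $Z(v)$ is partitioned into the point $\lambda^\infty$ and the sets $\lambda^nZ(\nu)$ and $\lambda^nA$, $n\ge0$. Points in different parts, with exponents $n\le n'\le\infty$, are at distance $\asymp e^{-ny(\lambda)}$. Hence the map which is $x\mapsto\lambda x$ on each $\lambda^nZ(\nu)$, and the identity elsewhere, is bi-Lipschitz from $Z(v)$ onto $Z(v)\setminus Z(\nu)$. Thus $Z(v)$ is equivalent to the disjoint union of a copy of $Z(v)$ and a copy of $Z(w)$. By symmetry $Z(v)\simeq Z(w)$, and by induction all nonempty finite disjoint unions of cylinders are equivalent.
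\end{proof}

\begin{defn}
A \emph{piece} of $G^\infty$ is a nonempty clopen subset of some $Z(v)$, $v\in G^0$. A \emph{pairing} of $(G,y)$ and $(G',y')$ is a nonempty finite family of triples $(A_i,A_i',\kappa_i)$, where $A_i\subseteq G^\infty$ and $A_i'\subseteq G'^\infty$ are pieces and $\kappa_i\in\R$, such that for each $i$ there are finite partitions
\[ A_i=\bigsqcup_j\lambda_jA_{i_j},\qquad A_i'=\bigsqcup_j\lambda_j'A'_{i_j}\]
in which every $\lambda_j$ has positive length and $y'(\lambda_j')-y(\lambda_j)=\kappa_{i_j}-\kappa_i$.
\end{defn}

\begin{lemma}\label{lem:pairing}
If there is a pairing of $(G,y)$ and $(G',y')$, then $G^\infty\simeq G'^\infty$.
\end{lemma}

\begin{proof}
Iterating the partitions gives nested partitions of $A_i$ and $A_i'$ into corresponding sets $\lambda A_l$ and $\lambda'A_l'$ with $y'(\lambda')-y(\lambda)=\kappa_l-\kappa_i$. Their diameters tend to zero, so the correspondence defines a homeomorphism $A_i\to A_i'$. Two points of $\lambda A_l$ which are separated at the next step are at distance $\asymp e^{-y(\lambda)}$, because only finitely many partitions are used. Their images are likewise at distance $\asymp e^{-y'(\lambda')}$. Hence $A_i\simeq A_i'$, and Lemma \ref{lem:clopen} applies.
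\end{proof}

We will use the domino problem in the following form.

\begin{defn}\label{def:formula}
Let $\X=\X_1\sqcup\X_2\sqcup\X_3$ be a finite set of \emph{names}. A \emph{literal} is a triple $(X,n,\sigma)\in\X\times\Z^2\times\{\pm1\}$. A \emph{clause} is a triple of literals, the $i$th of which has its name in $\X_i$. A \emph{periodic formula} $\Phi$ is a finite list of clauses such that both signs occur in each of the three positions. It is \emph{satisfiable} if there is $\omega:\X\times\Z^2\to\{\pm1\}$ such that, for every $n'\in\Z^2$, every clause has a literal $(X,n,\sigma)$ with $\omega(X,n'+n)=\sigma$.
\end{defn}

\begin{lemma}\label{lem:berger}
From a Turing machine one can compute a periodic formula which is unsatisfiable if and only if the machine halts.
\end{lemma}

\begin{proof}
By Berger's theorem \cite{Be}, one can compute a finite set of Wang tiles which fails to tile the plane if and only if the machine halts. Take one Boolean variable for each tile and each position. Require that some tile be present at each position, and that no two tiles present at adjacent positions be mismatched. These are finitely many translation-invariant families of disjunctions. Split long disjunctions using new names, and pad short ones by repetition, so that each has three literals. Finally, replace each name $X$ by three copies $X^i\in\X_i$, use $X^i$ in the $i$th position, and add the six clauses which exclude the nonconstant values of $(X^1,X^2,X^3)$.
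\end{proof}

\section{Bi-Lipschitz maps and measures on the infinite path space}\label{sec:rigid}

A bi-Lipschitz map changes the weight of a cylinder by a bounded amount. The measures $\mu_{y,\theta}$ show that on some open set this amount takes only finitely many values.

Let $f:G^\infty\to G'^\infty$ be a bi-Lipschitz embedding. For each sufficiently long path $\lambda$, let $\lambda^f$ be the longest path with $f(Z(\lambda))\subseteq Z(\lambda^f)$, and write
\[ f(Z(\lambda))=\lambda^fA_\lambda,\qquad \kappa_\lambda=y'(\lambda^f)-y(\lambda).\]
A comparison of diameters shows that $\kappa_\lambda$ is bounded. Consequently $(\lambda e)^f=\lambda^f\nu$ for each edge $e\in s(\lambda)G^1$, where $\nu$ has bounded length.

\begin{prop}\label{prop:rigid}
If $f:G^\infty\to G'^\infty$ is a bi-Lipschitz bijection, there is a path $\lambda_0$ such that $(A_\lambda,\kappa_\lambda)$ takes only finitely many values as $\lambda$ ranges over the extensions of $\lambda_0$.
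\end{prop}

\begin{proof}
The distance from $Z(\lambda)$ to its complement is at least $e^{-y(\lambda)}$. Hence $A_\lambda$ is a union of cylinders of bounded length, and there are finitely many possibilities for it. The two spaces have the same dimension $\theta$. The function
\begin{equation}\label{eq:phi}
\varphi(\lambda)=\frac{\mu_{y',\theta}(f(Z(\lambda)))}{\mu_{y,\theta}(Z(\lambda))}=e^{-\theta\kappa_\lambda}\,\frac{\mu_{y',\theta}(A_\lambda)}{\xi_{s(\lambda)}}
\end{equation}
is bounded, and the quotients $\varphi(\lambda e)/\varphi(\lambda)$ form a finite set. Choose $C>1$ so that no quotient lies in $(1,C)$, and choose $\lambda_0$ with $C\varphi(\lambda_0)>\sup\varphi$. Then $\varphi(\lambda_0e)\le\varphi(\lambda_0)$ for all $e$. But $\varphi(\lambda_0)$ is an average of the numbers $\varphi(\lambda_0e)$ with positive weights, so equality holds. By induction $\varphi$ is constant on the extensions of $\lambda_0$, and \eqref{eq:phi} gives the result.
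\end{proof}

For self-similar sets, the first equivalence below corresponds to \cite{Xi} and the second to \cite{DWXX,LM}.

\begin{cor}\label{cor:re}
For weighted graphs $(G,y)$ and $(G',y')$ the following are equivalent:
\begin{enumerate}
\item[(i)] $G^\infty\simeq G'^\infty$.
\item[(ii)] There is a pairing of $(G,y)$ and $(G',y')$.
\item[(iii)] The two spaces have the same dimension, and there is a bi-Lipschitz embedding $G^\infty\to G'^\infty$.
\end{enumerate}
The set of pairs of rational weighted graphs satisfying (i) is recursively enumerable.
\end{cor}

\begin{proof}
Lemma \ref{lem:pairing} gives (ii)$\Rightarrow$(i), and (i)$\Rightarrow$(iii) is clear. Given (i), the triples $(Z(s(\lambda)),A_\lambda,\kappa_\lambda)$ from Proposition \ref{prop:rigid} form a pairing: for each triple choose a representative $\lambda$, and use the partition $Z(\lambda)=\bigsqcup_eZ(\lambda e)$ and its image. In the rational case each $e^{\kappa_\lambda}$ is rational, so this pairing is a finite certificate which can be checked. This proves the last assertion.

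Now let $f$ be an embedding as in (iii). Its image has positive measure, and so contains a density point $f(x)$. Choose initial segments $\lambda_n$ of $x$, of increasing length, such that $v=s(\lambda_n)$ and $v'=s(\lambda_n^f)$ are constant. Define $f_n:Z(v)\to Z(v')$ by $f(\lambda_nx')=\lambda_n^ff_n(x')$. These maps are uniformly bi-Lipschitz, so we may assume that they converge uniformly to a bi-Lipschitz embedding $f_\infty$. Let $\lambda_n^f\nu_n$ be the initial segment of $f(x)$ with $|\nu_n|=l$. For a fixed large $l$ we have $f(G^\infty)\cap Z(\lambda_n^f\nu_n)\subseteq f(Z(\lambda_n))$ for all $n$, and we may assume that $\nu_n=\nu$ is constant. The proportion of $Z(\nu)$ covered by the image of $f_n$ tends to $1$, so the image of $f_\infty$ contains $Z(\nu)$. Thus the clopen sets $f_\infty^{-1}(Z(\nu))$ and $Z(\nu)$ are equivalent, and (i) follows from Lemma \ref{lem:clopen}.
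\end{proof}

\section{Invariant orders and bounded solutions}\label{sec:orders}

This section is purely algebraic. We first determine when the equation described in the introduction has a solution with finitely many values, and then construct instances of it from periodic formulas.

\subsection{The order criterion}

Let $\M$ be an abelian group, and let $\cP$ be a finite family of commuting endomorphisms of $\M$ whose sum is the identity. For a word $\alpha\in\cP^n$, we write $p_\alpha$ for the product of its letters.

\begin{defn}
A \emph{half-space} in $\M$ is a subset $H$ with $H+H\subseteq H$ and $H\cup(-H)=\M$. It is \emph{invariant} if $pH\subseteq H$ for all $p\in\cP$. It defines a total preorder, in which $\eps\succeq\eps'$ means $\eps-\eps'\in H$. We call $\eps$ \emph{null} if $\eps\in H\cap(-H)$, and write $\eps\succ0$ if $-\eps\notin H$.
\end{defn}

\begin{thm}\label{thm:order}
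For $\delta\in\M$ the following are equivalent:
\begin{enumerate}
\item[(i)] There is a finite set $K\subseteq\M$ containing $0$ such that $K+\delta\subseteq\sum_{p\in\cP}pK$.
\item[(ii)] The element $\delta$ is null for every invariant half-space.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (i), and let $H$ be an invariant half-space. Take a least element $\eps$ of $K$ and write $\eps+\delta=\sum_pp\eps_p$ with $\eps_p\in K$. Then $\delta=\sum_pp(\eps_p-\eps)\in H$. The same applies to $-H$, which proves (ii).

Assume (ii). By an \emph{$n$-move} we mean a family $(\eta_\alpha)_{\alpha\in\cP^n}$ in $\M$ with $\sum_\alpha p_\alpha\eta_\alpha=\delta$. Let $H$ be any half-space, invariant or not. The semigroups $\sum_{\alpha\in\cP^n}p_\alpha H$ increase with $n$, because $\sum_pp=1$, and their union is an invariant half-space. This union contains $\delta$, so $H$ contains all the entries of some move.

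The half-spaces form a closed subset of the compact space $\{0,1\}^\M$, and containing the entries of a given move is an open condition. Hence there is a finite list of moves such that every half-space contains all the entries of one of them. An $n$-move gives an $(n+1)$-move with the same entries, by setting $\eta_{\alpha p}=\eta_\alpha$. So we may assume that all moves in the list have the same $n\ge1$.

Let $E$ be the set of entries of these moves and let $L$ be the subgroup generated by $E$. Write $\bar\eps$ for the image of $\eps\in L$ in $L\otimes\R$, and let $d$ be the dimension of this space. Put
\[ W=\sum_{\eta\in E}[-\bar\eta,\bar\eta],\qquad K_0=\{\eps\in L:\bar\eps\in(d+1)W\}.\]
Then $W$ is a convex polytope, and $K_0$ is a finite set containing $0$.

Let $\eps\in K_0$. By Carath\'eodory's theorem, $\bar\eps$ is a nonnegative combination of at most $d+1$ vertices of $W$, with coefficients summing to $d+1$. Some coefficient is at least $1$, so $\bar\eps\in w+dW$ for a vertex $w$. Choose a linear functional $\chi$ whose maximum on $W$ is attained only at $w$. Then $\chi(\bar\eta)\ne0$ whenever $\eta\in E$ and $\bar\eta\neq0$, and
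\[ w=\sum_{\eta\in E}\operatorname{sign}(\chi(\bar\eta))\,\bar\eta .\]
It follows that $w+\bar\eta\in W$, and hence $\eps+\eta\in K_0$, for every $\eta\in E$ with $\chi(\bar\eta)\le0$. Since $\R$ is divisible, $\chi$ extends from $L$ to a homomorphism $\M\to\R$. The half-space $\{\chi\le0\}$ contains the entries of a move $(\eta_\alpha)$ in our list, and $\eps+\delta=\sum_\alpha p_\alpha(\eps+\eta_\alpha)$. We have shown that
\begin{equation}\label{eq:nstep}
K_0+\delta\subseteq\sum_{\alpha\in\cP^n}p_\alpha K_0 .
\end{equation}

Finally, put $K^{(0)}=\{n\eps:\eps\in K_0\}$ and $K^{(j+1)}=\sum_ppK^{(j)}-\delta$. Then $K^{(n)}=\sum_{\alpha\in\cP^n}p_\alpha K^{(0)}-n\delta$, which contains $K^{(0)}$ by \eqref{eq:nstep}. Therefore $K=K^{(1)}\cup\dots\cup K^{(n)}$ satisfies (i).
\end{proof}

\subsection{The module associated to a periodic formula}\label{sec:module}

Fix a periodic formula $\Phi$. Repeating clauses if necessary, we index them by $j\in J=\{0,\dots,q-1\}^2$ for some $q\ge2$. Write $(X_{ji},n_{ji},\sigma_{ji})$ for the $i$th literal of clause $j$. We take the names to be distinct members of the sequence $2,4,8,\dots$. Then a nonzero difference of two elements of $\{1\}\cup\X$ determines both of them.

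Let $F\cong(\Z/2)^3$ be the multiplicative group with basis $\tau_1,\tau_2,\tau_3$, and put $\tau=\tau_1\tau_2\tau_3$. Let $\Gamma$ be the product of $F$ and the free abelian group on $a,b,c,h,u_1,u_2$. We call the elements of $\Gamma$ monomials. For $n\in\Z^2$, write $u^n=u_1^{n_1}u_2^{n_2}$ and $|n|=|n_1|+|n_2|$. In the group ring $\Z\Gamma$ define
\begin{gather*}
\delta(n)=bu^n(1-\tau),\qquad T(n)=hu^n(1-\tau),\\
V(X,n)=h^Xu^{qn}(1-\tau_i)\quad\text{for }X\in\X_i,
\end{gather*}
and put $\delta=\delta(0)$. The sign of $V(X,n)$ will play the role of a truth value.

Let $e_1,e_2$ be the standard basis of $\Z^2$, and let $e_0=0$. Let $\cL$ be the set of monomials
\[ g_i=bh^{-1}u^{e_i}\quad(i=0,1,2),\qquad g_{ji}=bh^{-X_{ji}}u^{j-qn_{ji}}\psi_{ji}\quad(j\in J,\ i=1,2,3),\]
where $\psi_{ji}=\tau_1\cdots\tau_{i-1}$ if $\sigma_{ji}=1$, and $\psi_{ji}=\tau_1\cdots\tau_i$ if $\sigma_{ji}=-1$. They are chosen so that
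\begin{align}
g_iT(n)&=\delta(n+e_i),\label{eq:T}\\
\sigma_{ji}\,g_{ji}V(X_{ji},n+n_{ji})&=bu^{j+qn}(\tau_1\cdots\tau_{i-1}-\tau_1\cdots\tau_i).\label{eq:V}
\end{align}
Summing \eqref{eq:V} over $i$ gives
\begin{equation}\label{eq:clause}
\sum_{i=1}^3\sigma_{ji}\,g_{ji}V(X_{ji},n+n_{ji})=\delta(j+qn).
\end{equation}

\begin{defn}\label{def:module}
Put $\cP=\{a,c,c\tau\}\cup\cL$ and $P=\sum_{p\in\cP}p$, and let $S\subseteq\Gamma$ be the monoid generated by $\cP$. Let $\Sigma$ be the finite set of monomials which occur in
\[ T(j)\ \ (j\in J),\qquad V(X,0)\ \ (X\in\X),\qquad \delta,\qquad c^{-1}g\delta\ \ (g\in\cL).\]
We define
\[ \Omega=\bigcup_{n\in\Z^2}a^{|n|}u^{qn}\,\Sigma S,\qquad \M=\Z\Omega/(1-P)\Z\Omega .\]
A monomial is \emph{high} if it has degree at least $2$ in $b$ or degree at least $1$ in $c$. Otherwise it is \emph{low}.
\end{defn}

The elements of $\cP$ act on $\M$ with sum $1$, and they send high monomials to high monomials. A low element of $\Omega$ has degree $0$ in $c$ and degree $0$ or $1$ in $b$. We identify half-spaces in $\M$ with their preimages in $\Z\Omega$.

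\begin{prop}\label{prop:module}
\begin{enumerate}
\item If $\Phi$ is unsatisfiable, then $\delta$ is null for every invariant half-space in $\M$.
\item If $\Phi$ is satisfiable, there is an invariant half-space in $\M$ for which $\delta\succ0$ and every high element of $\Omega$ is null.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose that $\delta$ is not null for an invariant half-space $H$. Replacing $H$ by $-H$, we may assume that $\delta\succ0$. We will show that $\Phi$ is satisfiable.

We first make $a$ invertible. If $\eps\in\Z\Omega$ satisfies $\tau\eps=-\eps$, then $c\eps$ and $c\tau\eps=-c\eps$ both lie in $H$ or both lie in $-H$, so they are null. Taking $\eps=\delta$ and $\eps=c^{-1}g\delta$ shows that $p\delta$ is null for every $p\in\cP\setminus\{a\}$. Hence $a\delta-\delta$ is null, and $a^l\delta\succ0$ for all $l\geq0$. On the group $\bigcup_la^{-l}\Z\Omega$, declare $\eps\succeq0$ if $a^l\eps\in H$ for all large $l$. This is a total preorder preserved by $\cP$, and still $\delta\succ0$. The larger group contains every $T(n)$, $\delta(n)$ and $V(X,n)$.

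Next we show that $\delta(n)\succ0$ on a quadrant. For $i=0,1,2$, the subgroup $N_i=\{\eps:g_i\eps\text{ is null}\}$ is convex, and the convex subgroups of a totally preordered group are nested. Fix $i\in\{1,2\}$ and suppose that $\delta(n)\succ0$. By \eqref{eq:T},
\[ T(n)\succ0,\quad T(n)\notin N_0,\qquad T(n-e_i)\succ0,\quad T(n-e_i)\notin N_i .\]
If $N_i\subseteq N_0$, it follows that $\delta(n+e_i)=g_iT(n)\succ0$. If $N_0\subseteq N_i$, it follows that $\delta(n-e_i)=g_0T(n-e_i)\succ0$. Which case holds does not depend on $n$, so $\delta(n)\succ0$ throughout one of the four quadrants.

Put $\omega(X,n)=1$ if $V(X,n)\succ0$, and $\omega(X,n)=-1$ otherwise. If $\delta(j+qn)\succ0$, then \eqref{eq:clause} shows that $\sigma_{ji}V(X_{ji},n+n_{ji})\succ0$ for some $i$. So $\omega$ satisfies clause $j$ at $n$. Thus $\omega$ satisfies all the clauses on arbitrarily large squares, and a limit of translates of $\omega$ satisfies $\Phi$.

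(2) Let $\omega$ satisfy $\Phi$. Order the group $\Gamma_0=\langle h,u_1,u_2\rangle$ lexicographically, comparing the degree in $h$ first. Let $B$ be the direct sum of the \emph{blocks}
\[ \Z\gamma+\Z\gamma\tau\quad(\gamma=hu^n),\qquad \Z\gamma+\Z\gamma\tau_i\quad(\gamma=h^Xu^{qn},\ X\in\X_i),\]
and let $B'$ be the direct sum of the blocks $b\gamma\,\Z F$, $\gamma\in\Gamma_0$. In each case we call $\gamma$ the index of the block. Multiplication by $g\in\cL$ maps each block of $B$ into a block of $B'$, and acts on indices by a translation.

Order each block of $B$ first by the sum of the coefficients. Break ties by declaring that $T(n)$ is positive and that $V(X,n)$ has sign $\omega(X,n)$. For a block $b\gamma\,\Z F$ of $B'$ there are three cases.

If $\gamma$ has negative degree in $h$, we declare the whole block null.

If $\gamma$ has degree zero in $h$, write $\gamma=u^{j+qn}$ with $j\in J$. Since clause $j$ holds at $n$, there is a function $\chi:F\to\R$ such that the three numbers
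\[ \chi(\tau_1\cdots\tau_{i-1})-\chi(\tau_1\cdots\tau_i)\]
have signs $\sigma_{ji}\,\omega(X_{ji},n+n_{ji})$ and have a positive sum. Order the block first by the sum of the coefficients, then by the linear extension of $\chi$, and then by any total group order. The only products of an element of $\cL$ and a block of $B$ which lie in this block are those described by \eqref{eq:T} and \eqref{eq:V}. Those formulas show that each of these maps is strictly increasing.

If $\gamma$ has positive degree in $h$, then at most one pair consisting of $g\in\cL$ and a block of $B$ has its product in this block. Indeed, suppose that $g$ has degree $-X$ and the block of $B$ has degree $X'$ in $h$. The difference $X'-X>0$ determines $X$ and $X'$. Since $X'>1$, the exponent of $u$ in the block of $B$ lies in $q\Z^2$, so $\gamma$ determines the exponent of $u$ in $g$ modulo $q$. These data determine $g$, because $e_0,e_1,e_2$ are distinct modulo $q$ and no name occurs twice in a clause. We give the block any total group order which extends the order transported from $B$, if there is one to transport.

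Now order $B$ and $B'$ lexicographically: the sign of an element is that of its non-null component of largest index. The null blocks of $B'$ have smaller indices than all the others. Hence multiplication by each $g\in\cL$ is an order-preserving map $B\to B'$. Moreover $\delta\succ0$ in $B'$.

Give $B\oplus B'$ the lexicographic preorder with $B$ dominant. Let $g\in\cL$ act by $(\eps,\eps')\mapsto(0,g\eps)$, let $c$ and $c\tau$ act by zero, and let $a$ act by $1-\sum_{g\in\cL}g$. These operators commute, preserve the preorder, and have sum $1$. A low element of $\Omega$ has the form $a^l\gamma$, where $\gamma$ is a monomial in $B$ or $B'$. Define $\pi:\Z\Omega\to B\oplus B'$ to be zero on high monomials, and by $\pi(a^l\gamma)=(1-\sum_gg)^l\gamma$ on low ones. Then $\pi$ intertwines the actions of $\cP$, so it factors through $\M$. The set $\{\eps:\pi(\eps)\succeq0\}$ is the required half-space.
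\end{proof}

\section{Weighted graphs associated to a periodic formula}\label{sec:graphs}

We keep the notation of Section \ref{sec:module}. In this section we construct two weighted graphs which differ by the discrepancy $\delta$. Their measures always correspond under a homeomorphism, and their path spaces are bi-Lipschitz equivalent when $\Phi$ is unsatisfiable.

\subsection{The construction}

We begin with a graph $Q_0$ whose edges are labelled by elements of $\Gamma$. It has seven vertices: $v_0$, the four vertices $v_n$ with $n\in\{\pm e_1,\pm e_2\}$, and $w_1,w_2$. A \emph{packet} at $v$ with label $\gamma$ consists of one edge from $v$ to $w_2$ and two edges from $v$ to $w_1$, all labelled $\gamma$. The edges of $Q_0$ are as follows.
\begin{itemize}
\item[(Q1)] At each of $v_0,w_1,w_2$ there is a loop labelled $p$ for every $p\in\cP$.
\item[(Q2)] For $n\in\{\pm e_1,\pm e_2\}$ there is an edge to $v_n$, labelled $au^{qn}$, from each of $v_0$ and $v_n$. If $n=\pm e_2$, there is also such an edge from each of $v_{e_1}$ and $v_{-e_1}$.
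\item[(Q3)] At $v_0$ and at each $v_n$ there is a packet with label $\gamma$ for every $\gamma\in\Sigma$.
\end{itemize}
The label of a path is the product of the labels of its edges. The paths from $v_0$ which use only edges of type (Q2) correspond bijectively to the points $n\in\Z^2$, and have labels $a^{|n|}u^{qn}$.

We enlarge $Q_0$ in two ways. The graph $Q'$ has two more packets at $v_0$, with labels $b$ and $b\tau$. The graph $Q$ has instead two more edges from $v_0$ to $w_2$ labelled $b$, and four more edges from $v_0$ to $w_1$ labelled $b\tau$. In both graphs, the set of labels of paths from $v_0$ to $\{w_1,w_2\}$ is $\Omega$.

Next we make the graphs strongly connected and move the torsion from the labels to the vertices. Introduce three more free generators $z,t,m$, and fix a bijection $\iota:F\to\{0,\dots,7\}$. The graph $G$ has the $57$ vertices $(Q^0\times F)\sqcup\{*\}$, and the following edges.
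\begin{itemize}
\item[(G1)] Suppose that an edge of $Q$ leads from $v$ to $v'$ and has label $\gamma\psi'$, where $\gamma\in\langle a,b,c,h,u_1,u_2\rangle$ and $\psi'\in F$. For each $\psi\in F$ it gives an edge from $(v,\psi)$ to $(v',\psi\psi')$ labelled $\gamma$.
\item[(G2)] There are $i$ edges from $(w_i,\psi)$ to $*$, labelled $zt^{\iota(\psi)}$. We call them \emph{exits}.
\item[(G3)] There is a loop at $*$ labelled $m$, which we also denote by $m$, and an edge $e_*$ from $*$ to $(v_0,1)$ labelled $a$.
\end{itemize}
Define $G'$ from $Q'$ in the same way. We write $\ell(\lambda)$ for the label of a path in $G$ or $G'$; it lies in the free abelian group on our nine generators. Paths in $Q$ and $Q'$ will be identified with their lifts from a given vertex, and their original labels will be called $\Gamma$-labels.

Send the nine generators to negative powers of the first nine primes. Every edge label either is a nontrivial product of generators with nonnegative exponents, or has nonnegative degrees in $a$ and $b$ which are not both zero. So if the values of $a$ and $b$ are small enough, every edge label has a value in $(0,1)$. Define $y$ and $y'$ to be minus the logarithms of these values. Then $y(\lambda)$ determines $\ell(\lambda)$, and more generally $y'(\lambda')-y(\lambda)$ determines $\ell(\lambda')/\ell(\lambda)$.

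The elements $\psi_{ji}$ generate $F$, because both signs occur in each position in $\Phi$. Hence $G$ and $G'$ are strongly connected. Thus $(G,y)$ and $(G',y')$ are rational weighted graphs, and they can be computed from $\Phi$.

\begin{rmk}\label{rmk:first-passage}
For $v\ne*$, let $\zeta_v$ be the formal sum of the labels of the paths from $v$ to $*$ which meet $*$ only at their end. By (Q1) and (G2) we have $\zeta_{(w_2,\psi)}=2\zeta_{(w_1,\psi)}$. So an edge to $w_2$ makes the same contribution as two edges to $w_1$ with the same label, and every $\zeta_v$ is the same for $G$ as for $G'$.

Let $\theta$ and $\xi$ be the dimension and eigenvector of $(G,y)$. Deleting $*$ from $B(y,\theta)$ leaves a matrix of spectral radius less than $1$. Hence $\xi_v/\xi_*$ is the sum of $e^{-\theta y(\lambda)}$ over the paths counted by $\zeta_v$, and so $\xi_{(w_2,\psi)}=2\xi_{(w_1,\psi)}$. It follows that $B(y',\theta)\xi=\xi$. Thus the two weighted graphs have the same $\theta$ and the same $\xi$.
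\end{rmk}

\subsection{Matching the path spaces}

A \emph{slot} is a path in $Q_0$ from $v_0$ to $v_0$ or some $v_n$, together with one of the packets of type (Q3) at its end. Its \emph{depth} is the number of loops at $v_0$ in the path, and its label is the product of the labels of the path and the packet. Inside $Z(v_0,\psi)$, a \emph{token of type $i$} is the cylinder of a path in $Q$ or $Q'$ whose last edge enters $w_i$ from another vertex. So each slot carries one token of type $2$ and two tokens of type $1$, in both $G^\infty$ and $G'^\infty$.

Every $\gamma\in\Omega$ is the label of a slot, say of depth $l$. In $\M$ we have $\gamma=P^{l'}\gamma$, and the right-hand side is a sum of labels of distinct slots of depth $l+l'$. We apply this to each term of an element $\eps\in\M$, written as a sum of signed monomials, using a different depth for each term. This gives two disjoint finite sets of slots, which we call the \emph{positive} and \emph{negative} slots of $\eps$, such that the signed sum $\tilde\eps\in\Z\Omega$ of their labels represents $\eps$. Fix such a choice for every $\eps$, taking no slots for $\eps=0$.

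\begin{defn}
Let $\eps\in\M$ and $\psi\in F$. The piece $A(\eps,\psi)\subseteq G^\infty$ is obtained from $Z(v_0,\psi)$ by removing the token of type $2$ from each positive slot of $\eps$, and both tokens of type $1$ from each negative slot. The piece $A'(\eps,\psi)\subseteq G'^\infty$ is defined in the same way, with positive and negative slots interchanged. A \emph{standard pair} is a pair $(A(\eps,\psi),A'(\eps,\psi))$, or a pair $(Z(v),Z(v))$ of cylinders in $G^\infty$ and $G'^\infty$ with $v$ a vertex.
\end{defn}

The two members of a standard pair have equal measure, by Remark \ref{rmk:first-passage}. We say that sets $A\subseteq G^\infty$ and $A'\subseteq G'^\infty$ \emph{split into} the pairs $(A_j,A_j')$ if there are finite partitions $A=\bigsqcup\lambda_jA_j$ and $A'=\bigsqcup\lambda_j'A_j'$ with $y(\lambda_j)=y'(\lambda_j')>0$. If $v\notin\{v_0\}\times F$, the edges leading from $v$ are the same in the two graphs, so $(Z(v),Z(v))$ splits into pairs $(Z(v'),Z(v'))$. If $v=(v_0,\psi)$, this pair is $(A(0,\psi),A'(0,\psi))$, and it is covered by the next lemma.

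\begin{lemma}\label{lem:split}
Suppose that $l\ge1$ exceeds the depth of every slot of $\eps$, and that
\begin{equation}\label{eq:flow}
\eps-l\delta=\sum_{\alpha\in\cP^l}p_\alpha\eps_\alpha\quad\text{in }\M .
\end{equation}
Then $(A(\eps,\psi),A'(\eps,\psi))$ splits into pairs of the forms $(A(\eps_\alpha,\psi'),A'(\eps_\alpha,\psi'))$ and $(Z(v),Z(v))$.
\end{lemma}

\begin{proof}
Regard $\alpha\in\cP^l$ as a path of loops at $v_0$, whose lift leads from $(v_0,\psi)$ to $(v_0,\psi_\alpha)$. The cylinder $Z(\alpha)$ is contained in $A(\eps,\psi)$, so we can write
\[ A(\eps,\psi)=R\sqcup\bigsqcup_\alpha\alpha A(\eps_\alpha,\psi_\alpha),\qquad A'(\eps,\psi)=R'\sqcup\bigsqcup_\alpha\alpha A'(\eps_\alpha,\psi_\alpha).\]
The set $R$ consists of the paths which begin with fewer than $l$ loops, minus the tokens removed for $\eps$, plus the tokens removed for the $\eps_\alpha$. The same description applies to $R'$.

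Subdivide the cylinders ending at the vertices $v_n$, $n\ne0$, in the same way on both sides, until all the slots of $\eps$ have been reached. Then $R$ and $R'$ consist of the same finite family of such cylinders, together with finitely many tokens. Let $\rho_i,\rho_i'\in\Z\Omega$ be the sums of the $\Gamma$-labels of the tokens of type $i$ in $R$ and $R'$. From the definitions of $Q$, $Q'$ and the pieces,
\begin{align*}
\rho_2-\rho_2'&=(1+P+\dots+P^{l-1})\delta-\tilde\eps+\sum_\alpha p_\alpha\tilde\eps_\alpha,\\
\rho_1-\rho_1'&=-2(\rho_2-\rho_2').
\end{align*}
By \eqref{eq:flow}, we have $\rho_2-\rho_2'=(1-P)\eta$ for some $\eta\in\Z\Omega$.

View $y$ as a homomorphism $\Gamma\to\R$ which is zero on $F$. It is positive on $\cP$, so $(1-P)^{-1}=\sum_nP^n$ makes sense as a formal series. Choose $C$ larger than $y(\gamma)$ for every monomial $\gamma$ of $\eta$. Subdivide the tokens on both sides, one edge at a time and stopping at exits, until every remaining cylinder ending at $w_1$ or $w_2$ has weight at least $C$.

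Let $\beta_i,\beta_i'$ be the sums of the $\Gamma$-labels of the cylinders ending at $w_i$ which were subdivided. Then $\beta_i$ is the part of $\rho_i(1-P)^{-1}$ of weight less than $C$, and similarly for $\beta_i'$. Hence
\[ \beta_2-\beta_2'=\eta,\qquad \beta_1-\beta_1'=-2\eta .\]
The remaining cylinders ending at $w_i$ are counted by $\rho_i-(1-P)\beta_i$. The cylinders ending with an exit are counted by $\beta_1+2\beta_2$, according to the $\Gamma$-label of the path before the exit. Each of these three sums is the same on the two sides. In each family the $\Gamma$-label determines the weight and the final vertex of the path in $G$ or $G'$. So $R$ and $R'$ split into pairs $(Z(v),Z(v))$.
\end{proof}

\begin{prop}\label{prop:equivalent}
\begin{enumerate}
\item For every $\Phi$, there is a homeomorphism $G^\infty\to G'^\infty$ which carries $\mu_{y,\theta}$ to $\mu_{y',\theta}$.
\item If $\Phi$ is unsatisfiable, then $G^\infty\simeq G'^\infty$.
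\end{enumerate}
\end{prop}

\begin{proof}
(1) Since $\delta=g_0T(0)$, Equation \eqref{eq:flow} always has a solution: take $\eps_\alpha=\eps-lT(0)$ if $\alpha$ begins with $g_0$, and $\eps_\alpha=\eps$ otherwise. Hence every standard pair splits into standard pairs. Starting from the pairs $(Z(v),Z(v))$ and iterating, we obtain corresponding nested clopen partitions of $G^\infty$ and $G'^\infty$. Their diameters tend to zero, and corresponding sets have equal measure. This defines the homeomorphism.

(2) By Proposition \ref{prop:module}(1) and Theorem \ref{thm:order}, applied to $-\delta$, there is a finite set $K\ni0$ with $K-\delta\subseteq\sum_ppK$. By induction, for every $\eps\in K$ and $l\geq1$, Equation \eqref{eq:flow} has a solution with all $\eps_\alpha\in K$. Therefore the pairs $(Z(v),Z(v))$ and the pairs $(A(\eps,\psi),A'(\eps,\psi))$ with $\eps\in K$ form a pairing, with all constants $\kappa_i$ equal to zero. Now apply Lemma \ref{lem:pairing}.
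\end{proof}

\section{The order obstruction and undecidability}\label{sec:undecidable}

It remains to prove the converse of Proposition \ref{prop:equivalent}(2). A bi-Lipschitz map need not resemble the maps constructed above. We show that on a suitable cylinder it nevertheless preserves enough structure to give a solution of the same equation with finitely many values.

\subsection{The structure of an arbitrary equivalence}

Throughout this subsection, $f:G^\infty\to G'^\infty$ is a bi-Lipschitz bijection and $\lambda_0$ is as in Proposition \ref{prop:rigid}. By the choice of the weights,
\begin{equation}\label{eq:finite}
\{(A_\lambda,\ \ell(\lambda^f)/\ell(\lambda)):\lambda\text{ extends }\lambda_0\}\quad\text{is a finite set.}
\end{equation}

A \emph{marker} is an infinite path of the form $x=\lambda m^\infty$. Its label $\ell(x)$ is $\ell(\lambda)$ with the powers of $m$ deleted. An infinite path is a marker exactly when the labels of its initial segments take finitely many values modulo $\langle m\rangle$. So by \eqref{eq:finite}, a point $x\in Z(\lambda_0)$ is a marker if and only if $f(x)$ is.

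\begin{lemma}\label{lem:markers}
There is an extension $\lambda_1$ of $\lambda_0$ such that $\ell(f(x))/\ell(x)$ is the same for all markers $x\in Z(\lambda_1)$.
\end{lemma}

\begin{proof}
The series $\zeta_v$ of Remark \ref{rmk:first-passage} solve a linear system, and so represent elements of the field $\mathbb F=\Q(a,b,c,h,u_1,u_2,t,z)$. They are homogeneous of degree $1$ in $z$. Put $\zeta_*=1$, and substitute $1-a\zeta_{(v_0,1)}$ for $m$ in all labels. Then
\[ \hat\mu(Z(\lambda))=\ell(\lambda)\zeta_{s(\lambda)}\]
defines a finitely additive $\mathbb F$-valued function on the clopen subsets of each of $G^\infty$ and $G'^\infty$. It specializes to a measure of full support on a nonempty open set of positive values of the variables: take $a,b,c$ small enough for the series to converge, and then $z$ small enough that $m>0$.

By \eqref{eq:finite}, the quotient $\hat\mu(f(Z(\lambda)))/\hat\mu(Z(\lambda))$ takes finitely many values in $\mathbb F$ on the extensions of $\lambda_0$. Choose a positive specialization at which these values remain distinct, and let $\lambda_1$ maximize the specialized quotient. The averaging argument of Proposition \ref{prop:rigid} shows that the quotient is constant on the extensions of $\lambda_1$. Thus there is $\varphi\in\mathbb F$ with
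\[ \hat\mu(f(U))=\varphi\,\hat\mu(U)\quad\text{for all clopen }U\subseteq Z(\lambda_1).\]

Let $x=\lambda m^\infty$ be a marker in either space, and let $U\subseteq Z(\lambda)$ be a clopen neighbourhood of $x$. Then $U$ is the disjoint union of some $Z(\lambda m^n)$ and of cylinders $Z(\lambda\nu)$ in which $\nu$ is not a power of $m$. Each such $\nu$ contains an exit or ends at a vertex other than $*$. Hence, for the $z$-adic valuation on $\mathbb F$,
\[ \hat\mu(U)=\ell(x)(1+O(z)).\]
Applying this to a marker $x\in Z(\lambda_1)$ and to $f(x)$, we see that $\ell(f(x))/\ell(x)$ is the term of lowest order in $z$ of $\varphi$. It is therefore independent of $x$.
\end{proof}

Fix a marker $\lambda_2m^\infty\in Z(\lambda_1)$, and write its image as $\lambda_2'm^\infty$. Lengthening $\lambda_2$, we may assume that it extends $\lambda_1$ and that $f(Z(\lambda_2))\subseteq Z(\lambda_2')$. Put
\[ Y=Z(\lambda_2e_*),\qquad Y'=f(Y).\]
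Every cylinder in $Y$ or $Y'$ is given by a path $\lambda_2e_*\nu$ or $\lambda_2'm^ne_*\nu$. We call the cylinder \emph{shallow} if $\nu$ contains no exit, so that $\nu$ is a path from $v_0$ in $Q$ or $Q'$.

A \emph{leaf} is a marker in $Y$ or $Y'$ with exactly one exit after $\lambda_2$ or $\lambda_2'$, respectively. The segment between $e_*$ and this exit is a path from $v_0$ to some $w_i$. We call $i$ the \emph{type} of the leaf $x$, and write $\gamma(x)\in\Omega$ for the $\Gamma$-label of the segment. A cylinder which is not shallow contains at most one leaf.

In the label of a marker, the degree in $z$ counts the exits. For a leaf $x$, the degree in $t$ relative to $\lambda_2$ or $\lambda_2'$ determines the $F$-component of $\gamma(x)$. Lemma \ref{lem:markers} therefore shows that $f$ maps the leaves of $Y$ bijectively to the leaves of $Y'$, and that
\begin{equation}\label{eq:leaves}
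\gamma(f(x))=\gamma(x)\quad\text{for every leaf }x\in Y.
\end{equation}

For a clopen subset $U$ of $Y$ or $Y'$, define formal series
\[ N(U)=\sum_{\text{leaves }x\in U}\gamma(x),\qquad D(U)=\sum_{\text{leaves }x\in U}(-1)^{\operatorname{type}(x)}\gamma(x).\]
By compactness only finitely many exponents $n$ occur in $Y'$, so these series have finitely many terms below any given weight. By \eqref{eq:leaves} we have $N(f(U))=N(U)$. The series $D$ need not be preserved, but the next lemma limits how it can change.

\begin{lemma}\label{lem:types}
A shallow cylinder in $Y$ which ends at $w_1$ or $w_2$ contains only finitely many leaves whose type is changed by $f$.
\end{lemma}

\begin{proof}
The accumulation points of leaves in $Y$ or $Y'$ are the paths with no exit after $\lambda_2$ or $\lambda_2'$. Say that such a point has type $i$ if it eventually stays at $w_i$. Since $f$ is a homeomorphism which preserves leaves, it preserves their accumulation points. We claim that it also preserves the two types.

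A shallow cylinder ending at $w_i$, with $\Gamma$-label $\gamma$, has $N=i\gamma(1-P)^{-1}$. Hence a point of type $2$ has a neighbourhood in which $N(U)$ has only finitely many odd coefficients for every clopen set $U$. In contrast, every neighbourhood of any other accumulation point contains a shallow cylinder ending at $w_1$. For that cylinder, the coefficient of $\gamma a^n$ in $N$ is $1$ for all $n\geq0$. Since $f$ preserves $N$, a point has type $2$ if and only if its image does. The points of type $1$ are precisely the accumulation points of leaves which do not lie in the closure of the set of points of type $2$. This proves the claim.

Suppose that a shallow cylinder ending at $w_i$ contained infinitely many leaves whose type is changed. They would accumulate at a point $x$ of type $i$. But $f(x)$ has type $i$, so all leaves near $f(x)$ have type $i$. This is a contradiction.
\end{proof}

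\begin{prop}\label{prop:obstruction}
If $G^\infty\simeq G'^\infty$, then $\Phi$ is unsatisfiable.
\end{prop}

\begin{proof}
For a finite word $\alpha$ in $\cP$, regarded as a path of loops at $v_0$, put
\[ Y_\alpha=Z(\lambda_2e_*\alpha),\qquad \eps_\alpha=(1-P)\,p_\alpha^{-1}D(f(Y_\alpha)).\]
We first show that the $\eps_\alpha$ form a finite subset of $\Z\Omega$. They are supported in $\Omega$, by \eqref{eq:leaves}. In $Q'$ all edges entering $w_1$ or $w_2$ from other vertices are grouped into packets, and a packet contributes zero to $D$. So on a shallow cylinder in $Y'$ with $\Gamma$-label $\gamma$, the series $(1-P)D$ equals $2\gamma$ if the cylinder ends at $w_2$, equals $-\gamma$ if it ends at $w_1$, and is zero otherwise. On a cylinder which is not shallow, it is zero or $\pm(1-P)\gamma(x)$, where $x$ is the only leaf in the cylinder. By \eqref{eq:finite}, the set $f(Y_\alpha)$ is a disjoint union of boundedly many cylinders, for which the monomials $p_\alpha^{-1}\gamma$ and $p_\alpha^{-1}\gamma(x)$ lie in a finite set independent of $\alpha$. This proves the assertion.

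Let $U_\alpha=Y_\alpha\setminus\bigcup_{p\in\cP}Y_{\alpha p}$. The packets again contribute zero to $D(U_\alpha)$, so only the six additional edges of $Q$ matter, and
\[ D(U_\alpha)=4p_\alpha\delta(1-P)^{-1}.\]
Put $\eta_\alpha=p_\alpha^{-1}\big(D(f(U_\alpha))-D(U_\alpha)\big)$, a series supported in $\Omega$. Additivity of $D$ gives
\begin{equation}\label{eq:defect}
\eps_\alpha-\sum_{p\in\cP}p\,\eps_{\alpha p}-4\delta=(1-P)\eta_\alpha .
\end{equation}

We claim that $\eta_\alpha$ has only finitely many low terms. For any $\gamma\in\Omega$, the low elements of $\gamma S$ lie in finitely many cosets of $\langle a\rangle$. By \eqref{eq:defect}, the series $\eta_\alpha$ is the product of $(1-P)^{-1}$ and an element of $\Z\Omega$. So its low terms lie in finitely many cosets of $\langle a\rangle$.

On the other hand, the leaves of $U_\alpha$ lie in tokens. These are indexed, with finite multiplicity, by the point $n\in\Z^2$ reached along edges of type (Q2). For a leaf $x$ in a token at $n$ we have $p_\alpha^{-1}\gamma(x)\in a^{|n|}u^{qn}\Sigma S$. The low elements of $\Sigma S$ lie in finitely many cosets of $\langle a\rangle$, so a given low coset receives contributions from only finitely many $n$. By Lemma \ref{lem:types}, each token contributes only finitely many terms to $\eta_\alpha$. The claim follows.

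Now suppose that $\Phi$ is satisfiable, and take the half-space of Proposition \ref{prop:module}(2). Write $\eta_\alpha=\eta'+\eta''$, where $\eta'\in\Z\Omega$ is the low part. The element $(1-P)\eta'$ is zero in $\M$. By \eqref{eq:defect}, the series $(1-P)\eta''$ is a finite sum, and all its monomials are high, so it is null. Thus the left-hand side of \eqref{eq:defect} is null for every $\alpha$. Choose $\alpha$ so that $\eps_\alpha$ is least among the finitely many values. Then
\[ \eps_\alpha\succeq\sum_pp\,\eps_{\alpha p}+4\delta\succeq\sum_pp\,\eps_\alpha+4\delta=\eps_\alpha+4\delta\quad\text{in }\M .\]
This contradicts $\delta\succ0$.
\end{proof}

\subsection{The classification problem}

We can now prove the main result.

\begin{thm}\label{thm:main}
There is no algorithm which, given two rational weighted graphs $(G,y)$ and $(G',y')$, decides whether $(G^\infty,d_y)$ and $(G'^\infty,d_{y'})$ are bi-Lipschitz equivalent. More precisely, the set of equivalent pairs is recursively enumerable, and the halting problem is many-one reducible to it. The reduction uses only pairs with the following properties.
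\begin{enumerate}
\item Both graphs have $57$ vertices, and all ratios are products of integer powers of the first nine primes.
\item The two spaces have the same Hausdorff dimension $\theta$.
\item Some homeomorphism $G^\infty\to G'^\infty$ carries $\mu_{y,\theta}$ to $\mu_{y',\theta}$.
\end{enumerate}
\end{thm}

\begin{proof}
Recursive enumerability is part of Corollary \ref{cor:re}. Given a Turing machine, compute the formula $\Phi$ of Lemma \ref{lem:berger}, and then the weighted graphs of Section \ref{sec:graphs}. By Propositions \ref{prop:equivalent}(2) and \ref{prop:obstruction}, their path spaces are equivalent if and only if $\Phi$ is unsatisfiable, that is, if and only if the machine halts. Property (1) holds by construction, (2) is in Remark \ref{rmk:first-passage}, and (3) is Proposition \ref{prop:equivalent}(1).
\end{proof}

\begin{cor}\label{cor:variants}
Bi-Lipschitz equivalence and the existence of a bi-Lipschitz embedding are both undecidable in each of the following classes.
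\begin{enumerate}
\item Strongly connected, strongly separated graph-directed Cantor sets in $\R$, defined by affine maps with rational coefficients.
\item For any fixed $k\ge1$, the spaces $(\Lambda^\infty,d_{y,\theta})$ of \cite{FGLP}, where $\Lambda$ is a finite, strongly connected $k$-graph, $e^{-y}$ is rational-valued, and $\theta$ is specified by the condition that the first weighted coordinate matrix $B_1(y,\theta)$ have spectral radius $1$.
\end{enumerate}
\end{cor}

\begin{proof}
For the pairs in Theorem \ref{thm:main}, an embedding exists if and only if the spaces are equivalent, by Corollary \ref{cor:re}. Remark \ref{rmk:models} and Lemma \ref{lem:clopen} transfer these pairs effectively to each of the two classes.
\end{proof}

\begin{cor}\label{cor:distortion}
There is no computable function which assigns an integer $C$ to each pair of rational weighted graphs in such a way that every equivalent pair admits a $C$-bi-Lipschitz bijection.
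\end{cor}

\begin{proof}
Call a relation $\mathcal R\subseteq G^n\times G'^n$ \emph{$C$-admissible} if it projects onto both factors and, for all $(\lambda,\lambda'),(\nu,\nu')\in\mathcal R$,
\begin{align*}
\dist(Z(\lambda),Z(\nu))&\le C\diam(Z(\lambda')\cup Z(\nu')),\\
\dist(Z(\lambda'),Z(\nu'))&\le C\diam(Z(\lambda)\cup Z(\nu)).
\end{align*}
For given $C$ and $n$, the existence of such a relation is decidable. A $C$-bi-Lipschitz bijection $f$ gives one for every $n$, by relating $\lambda$ to $\lambda'$ when $f(Z(\lambda))$ meets $Z(\lambda')$. Conversely, suppose that there is one for every $n$. Any Hausdorff limit point of the compact sets $\bigcup_{\mathcal R}Z(\lambda)\times Z(\lambda')$ is then the graph of a $C$-bi-Lipschitz bijection. So the nonexistence of such a bijection can be verified in finite time. A computable bound would make inequivalence recursively enumerable. Since equivalence is recursively enumerable as well, this would contradict Theorem \ref{thm:main}.
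\end{proof}

\begin{rmk}\label{rmk:one-vertex}
The edges of type (Q2) supply the module $\M$ with generators at every position in $\Z^2$, without requiring the preorder to be invariant under translation of positions. This is what allows the signs of the elements $V(X,n)$ to describe an aperiodic tiling. In a graph with one vertex, every label is one of the operators under which the preorder must be invariant, and this mechanism is unavailable. Theorem \ref{thm:main} therefore leaves open the possibility of an algorithm for dust-like self-similar sets. It shows that no such algorithm can extend to graph-directed sets.
\end{rmk}

\end{document}
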